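# Comparison of Nori's Formal Periods with Hypergeometric Sums

Claude

*Autonomous unpublished manuscript*

# Chapter 0. Introduction

**Abstract.** We identify the algebra of formal periods of Nori motives with a ring of Cauchy sequences modulo null sequences. The sequences are hypergeometric multisums, and their size is measured term by term. We deduce that the period conjecture of Grothendieck and Kontsevich–Zagier is equivalent to a statement about finite sums: every real multisum which converges exponentially fast to a positive limit is eventually a sum of positive terms.

The proof has three ingredients: an integral representation which sees the size of the individual terms, a function theory with values in formal periods, and a quadrature rule which turns Stokes' formula into telescoping.

## 0.1 Main results

A *multisum* is a sequence given by finite sums of exponentials times balanced ratios of factorials, for example products of binomial coefficients and their inverses (Definition 2.1.1). In this chapter all constants are algebraic numbers.

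One sequence has many presentations, and the terms of a presentation may be much larger than their sum:

$$\sum_{l=0}^n\frac{(-1)^l}{l+1}\binom nl=\frac1{n+1}.$$

We therefore attach two numbers to a multisum $a$. Its *growth rate* is $\sigma(a)=\limsup|a_n|^{1/n}$. Its *termwise rate* $\rho(a)$ is the infimum of all $c>0$ such that $a$ has a presentation whose terms are uniformly $O(c^n)$. We always have $\sigma(a)\le\rho(a)$.

Our first result is an unconditional description of the coordinate ring $\mathcal P(\overline{\mathbb Q})$ of the period torsor of Nori motives.

**Theorem 5.2.1.** *Let $\mathcal C$ be the ring of multisums with $\rho(a_{n+1}-a_n)<1$, and let $\mathcal N$ be the ideal of those with $\rho(a)<1$. There is a canonical isomorphism of algebras*
$$\mathcal C/\mathcal N\;\cong\;\mathcal P(\overline{\mathbb Q})$$
*under which the limit of a sequence corresponds to the period map.*

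Thus the identities between periods which Nori motives explain are exactly those which can be proved by telescoping with termwise small remainder. The period conjecture says that there are no others. It can now be stated without varieties or integrals.

**Theorem 5.3.2.** *The following are equivalent.*

*(a) The period conjecture holds: the map $\mathcal P(\overline{\mathbb Q})\to\mathbb C$ is injective.*

*(b) Exponential cancellation is avoidable: $\rho(a)=\sigma(a)$ for every multisum $a$.*

*(c) Every real multisum which converges exponentially fast to a positive limit has, for large $n$, a presentation with positive terms.*

Both theorems rest on an unconditional formula for $\rho$. The generating series $F$ of a multisum has a canonical lift $F^{\mathfrak m}$ with values in formal periods.

**Theorem 5.1.1, Corollary 5.4.1.** *The radius of the largest disc around $0$ to which $F^{\mathfrak m}$ extends is $1/\rho(a)$. The number $\rho(a)$ is algebraic.*

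We do not prove the period conjecture itself, nor that Voevodsky's and Nori's categories are equivalent.

## 0.2 Historical overview

Kontsevich and Zagier [KZ01] asked whether all identities between periods follow from the rules of calculus. Nori's category of motives links this question to Grothendieck's conjecture, because the formal periods are the functions on a torsor under its Galois group. The standard account is [HM17].

Harrer [Har16] constructed the realization functor from Voevodsky's motives to derived Nori motives. Choudhury and Gallauer [CG17] proved that the Galois groups of the two theories agree. Their theorem makes Ayoub's computations with Voevodsky's motives available for Nori's. We use three of his results: the presentation of formal periods by integrals over cubes [Ayo14a], [Ayo14c], the density of monodromy [Ayo14b], and the algebraic form of his relative period theorem [Ayo15], [Ayo19]. These are the closest earlier works. Periods were already known to be values of $G$-functions, by the substitution $z\mapsto tz$ which we also use; see [And17], and [FR14] for the ring of such values.

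On the combinatorial side, Wilf and Zeilberger [WZ92] showed that identities between finite multisums can be proved mechanically. Garoufalidis [Gar09] proved that balanced multisums define $G$-functions. Bostan, Lairez and Salvy [BLS17] identified binomial sums with diagonals of rational functions, and Garrabrant and Pak [GP14] studied the positive ones. These works concern the sequences, whereas we need control of the size of their terms.

Two known theorems are models for Theorem 5.3.2. Statement (c) is an analogue of Soittola's theorem on positive rational sequences [Soi76]. Statement (b) contains a division property: if $\rho<1$ for $F$ and $F(1)=0$, then $\rho<1$ for $F/(1-t)$. The corresponding property of $E$-functions underlies Beukers' refinement of the Siegel–Shidlovskii theorem [Beu06].

The period conjecture is known for linear relations between periods of 1-motives [HW22]. Further cases have been announced, for instance in [Goe26], which we know only by its title. We use none of these results.

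## 0.3 Summary of the proof

**Strategy 0.3.1.**

1. Write a multisum with small terms as the integral of a rational function which is regular on a correspondingly large disc (Corollary 2.3.2). Conversely, write the coefficients of an algebraic function as multisums with small terms (Proposition 2.2.1).
2. Prove the identity principle and Cauchy's formula for functions with values in formal periods (Proposition 3.1.2 and Lemma 3.2.3).
3. Replace integration by a finite quadrature rule under which Stokes relations become termwise small (Proposition 4.1.2). Show that the resulting approximations of $2\pi i$ can be inverted (Lemma 4.3.1).
4. Apply the quadrature rule to Cauchy's formula on a large circle (Theorem 5.1.1).

Cauchy's formula always writes $a_n$ as an integral of the right size. The difficulty is to turn this integral into a finite sum without error. The quadrature error is numerically small in any case. We show that it is termwise small as soon as Cauchy's formula holds for motivic reasons.

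## 0.4 Structure of the paper

Chapter 1 states the results which we quote. Chapters 2, 3 and 4 carry out the first three steps. Chapter 5 contains the last step, the main theorems and some consequences.

# Chapter 1. Review of Formal Periods

## 1.1 Notation and conventions

We fix a countable algebraically closed field $k\subset\mathbb C$. The main case is $k=\overline{\mathbb Q}$.

- For $\Omega\subset\mathbb C$ we put $\Omega^{\rm tr}=\Omega\setminus k$. If $\Omega$ is open and connected, then $\Omega^{\rm tr}$ is path connected.
- $\Delta_r$ is the open disc $|t|<r$, and $\mathbb T$ is the unit circle.
- $C$ is a positive constant which may change from line to line.
- We use the functions
$$\eta(z)=\frac{1+iz}{1-iz},\qquad \xi=\eta^4,\qquad \varpi=\frac{\xi'}{\xi}=\frac{8i}{1+z^2}.$$
On $[0,1]$ the function $\eta$ runs through a quarter of $\mathbb T$ and $\xi$ runs once around it. Hence $\int_0^1\varpi\,dz=2\pi i$.

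## 1.2 Formal periods

**Definition 1.2.1.** Let $K\subset\mathbb C$ be a field. Consider symbols $(X,Y,\omega,\gamma)$, where $Y\subset X$ are varieties over $K$, $\omega$ is a relative de Rham class and $\gamma$ is a relative singular homology class. Impose bilinearity, functoriality and compatibility with boundary maps, and invert the symbol of $2\pi i$. The result is the $K$-algebra $\mathcal P(K)$ of *formal periods*. The *period map* $\mathrm{per}\colon\mathcal P(K)\to\mathbb C$ sends a symbol to $\int_\gamma\omega$.

By Nori's theorem, $\operatorname{Spec}\mathcal P(K)$ is a torsor under his motivic Galois group $G(K)$, extended to $K$; see [HM17], Theorem 13.1.4.

**Remark 1.2.2** (Transport). For $\tau\in\mathbb C^{\rm tr}$ put $\mathcal P_\tau=\mathcal P(k(\tau))$. A pair of varieties over $k(t)$ spreads out to a family whose homology is a local system outside a finite subset of $k$. Parallel transport respects functoriality and boundary maps. So a path in $\mathbb C^{\rm tr}$ from $\tau$ to $\tau'$ induces an isomorphism $\mathcal P_\tau\cong\mathcal P_{\tau'}$.

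**Theorem 1.2.3** (Ayoub, Nori). *For $\tau\in\mathbb C^{\rm tr}$ the morphism $G(k(\tau))\to G(k)$ is faithfully flat. Its kernel acts on the homology of a pair over $k(\tau)$ through the Zariski closure of the monodromy group.*

*Proof.* See [Ayo14b] together with [CG17], or [BT22], Section 4. □

## 1.3 Cubical integrands

**Definition 1.3.1.** A *cubical integrand over $K$* is a function $\varphi(z_1,\dots,z_d)$ which is holomorphic near $[0,1]^d$ and algebraic over $K(z)$. For a connected set $Z\subset\mathbb C$, a *cubical integrand on $Z$* is a function $\varphi(t,z)$ which is holomorphic near $Z\times[0,1]^d$ and algebraic over $k(t,z)$.

Unused variables may be added freely. Products such as $\varpi^j\varphi$ are formed in disjoint sets of variables $z_i$. We put
$$D_ih=\partial h/\partial z_i-h|_{z_i=1}+h|_{z_i=0}.$$
A *Stokes element* is a finite sum $\sum D_ih_i$ with integrands $h_i$ of the same kind. We write $\equiv$ for congruence modulo Stokes elements.

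**Remark 1.3.2.** Let $v,v'$ be two of the variables and let $A\,dv+B\,dv'$ be a closed form. Then
$$A|_{v'=1}-A|_{v'=0}-B|_{v=1}+B|_{v=0}=D_vB-D_{v'}A\equiv0.\tag{1.1}$$
For rational $c,c'\in[0,1]$ put $\varphi_{[c,c']}(z)=(c'-c)\varphi(c+(c'-c)z)$. Pull $\varphi\,dz$ back along $z=c_0+v(c_1-c_0+v'(c_2-c_1))$. Then (1.1) gives
$$\varphi_{[c_0,c_2]}(v)\equiv\varphi_{[c_0,c_1]}(v)+\varphi_{[c_1,c_2]}(v').$$
So modulo Stokes elements we may subdivide the cube, rename variables, and replace $z_i$ by $1-z_i$.

The following is due to Artin and Mazur [AM65].

**Lemma 1.3.3.** *Let $h$ be holomorphic on a connected open set $V\subset\mathbb C^d$ and algebraic over $K(z)$. There are holomorphic functions $u_1=h,u_2,\dots,u_e$ on $V$ and a closed subvariety $X\subset\mathbb A_K^{d+e}$ which contains the graph of $u$ and is étale over $\mathbb A^d_K$ along this graph.*

*Proof.* Let $X$ be the spectrum of the normalization of $K[z,h]$, and let the $u_i$ generate this ring over $K[z]$. They are meromorphic and locally bounded on $V$, hence holomorphic. The space $X(\mathbb C)$ is normal of dimension $d$, hence locally irreducible. It therefore coincides with the graph near each point of the graph. □

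A cubical integrand $\varphi$ over $K$ thus defines a formal period $[\varphi]\in\mathcal P(K)$. Take the étale locus of $X$, the preimage of the hyperplanes $z_i=0,1$, the form $\varphi\,dz_1\cdots dz_d$ and the lifted cube. We also write $\varpi$ for $[\varpi]$, which is the symbol of $2\pi i$.

**Theorem 1.3.4** (Ayoub, Choudhury–Gallauer). *The map $\varphi\mapsto[\varphi]$ identifies $\mathcal P(K)$ with the algebra of cubical integrands over $K$ modulo Stokes elements, localized at $\varpi$. So every formal period has the form $\varpi^{-j}[\varphi]$, and $[\varphi]=0$ if and only if $\varpi^j\varphi\equiv0$ for some $j$.*

*Proof.* See [Ayo14c], Section 2.2, which rests on [Ayo14a] and [CG17]. Ayoub's integrands are holomorphic near the closed unit polydisc. Ours become so after subdivision. □

## 1.4 Toric integrands

Let $f=\sum f_nt^n$ be a Laurent series with coefficients in $k[x_1^{\pm1},\dots,x_q^{\pm1},y_1,\dots,y_d]$. Write $\operatorname{CT}_x$ for the constant term in $x$ and put
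$$\textstyle\int f=\sum_nt^n\int_{[0,1]^d}\operatorname{CT}_xf_n\,dy\in k((t)).$$

Suppose that $f$ is algebraic over $k(t,x,y)$. Its expansion at any point of $(\mathbb C^\times)^q\times\mathbb C^d$ is then an algebraic power series up to a power of $t$, and such series converge. So near any compact subset, $f$ converges for small $t\ne0$.

**Definition 1.4.1.** A *toric integrand* is such an algebraic series with $f_n=0$ for $n<0$, in which all exponents occurring in $f_n$ are $O(n+1)$.

**Theorem 1.4.2** (Ayoub). *Let $f$ be an algebraic Laurent series as above with $\int f=0$. After adding variables, $f$ is a finite sum of elements*
$$x_i\,\partial h/\partial x_i\qquad\text{and}\qquad\partial h/\partial y_i-h|_{y_i=1}+h|_{y_i=0},$$
*where the $h$ are algebraic Laurent series of the same kind.*

*Proof.* This is the main theorem of [Ayo19], Section 1.2. □

# Chapter 2. Multisums and their Termwise Size

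This chapter is elementary. We pass between multisums and algebraic functions while keeping track of the size of the terms.

## 2.1 Presentations

**Definition 2.1.1.** A *term* in integer variables $\lambda=(\lambda_i)$ is an expression
$$T(\lambda)=c\,\prod_i\alpha_i^{\lambda_i}\cdot\frac{\prod_jA_j(\lambda)!}{\prod_jB_j(\lambda)!}.$$
Here $c,\alpha_i\in k^\times$, the $A_j$ and $B_j$ are affine forms with integer coefficients, and $\sum A_j-\sum B_j$ is constant. The term is *positive* if $c$ and the $\alpha_i$ are positive real numbers.

A *presentation* of a function $a\colon\mathbb N^d\to k$ writes it as a finite sum of functions
$$m\longmapsto\sum_{\lambda\in\mathbb Z^e,\ (m,\lambda)\in\Pi}T(m,\lambda).$$
Here $\Pi\subset\mathbb R_{\ge0}^d\times\mathbb R^e$ is a rational polyhedron with bounded fibres over $\mathbb R^d$, on which the $A_j$ and $B_j$ are non-negative. A function with a presentation is a *multisum*.

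We write $a\preceq b$ if, for some presentation, the sum of the absolute values of the terms over $m$ is at most $b(m)$ times a polynomial in $m$. For $d=1$ we put
$$\rho(a)=\inf\{c>0: a_n\preceq c^n\}.$$

**Remark 2.1.2.** On $\Pi$ we have $|\lambda|\le C(1+|m|)$, so the number of terms grows polynomially. Since a multinomial coefficient is exponentially bounded, every multisum satisfies $a\preceq C^{|m|}$.

Multisums are stable under sums, products, integral affine substitutions, restriction to rational polyhedra, and summation over some of the parameters in a polyhedral range with bounded fibres. The bounds $\preceq$ behave under these operations as ordinary bounds do. Note that $A+1$ and $1/(A+1)$ are terms wherever $A\ge0$. We use these facts without further comment.

## 2.2 Coefficients of algebraic functions

Algebraic series are diagonals of rational functions by [DL87]. We need a version which loses no radius of convergence.

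**Proposition 2.2.1.** *Let $h=\sum h_mz^m$ be algebraic over $k(z)$ and holomorphic near the closed polydisc of rational polyradius $r=(r_1,\dots,r_d)$. Then $h_m$ is a multisum and $h_m\preceq r^{-m}$.*

*Proof.* After rescaling, all $r_i$ are $1$. Take $u$ and $X$ from Lemma 1.3.3, and let $G$ be a column of generators of the ideal of $X$. The matrix $J(z)=\partial_uG(z,u(z))$ has rank $e$ on the closed polydisc. In particular, the Taylor coefficients of $u$ lie in $k$.

Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. The power series of finite norm form a Banach algebra whose spectrum is the closed polydisc. The maximal minors of $J$ therefore generate its unit ideal, and $J$ has a left inverse over it. Approximating this inverse, we find a matrix $\Lambda$ over $k[z]$ such that $\|1-\Lambda J\|$ is as small as we like and $\Lambda(0)J(0)=1$.

For a rational $\delta>0$ and a Taylor polynomial $p$ of $u$, put
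$$\Phi(z,v)=v-\delta^{-1}\Lambda(z)\,G(z,p(z)+\delta v).$$
The part of degree at least $2$ in $v$ has norm $O(\delta)$, uniformly in $p$. As $p\to u$, the linear part tends to $(1-\Lambda J)v$ and the constant part tends to $0$. Choosing first $\delta$ and then $p$, we obtain $\|\Phi_i\|\le\frac12$ for all $i$. We may also assume that the components of $v(z)=\delta^{-1}(u-p)$ have norm less than $1$.

Now $v(z)$ is the unique solution of $v=\Phi(z,v)$ in the unit polydisc. The Lagrange–Good residue formula [Goo60] gives
$$v_1(z)=\operatorname{CT}_v\Big(v_1\det(1-\partial_v\Phi)\prod_{i=1}^e\sum_{l\ge0}(\Phi_i/v_i)^l\Big).$$
Expand each power by the multinomial theorem. The coefficient of $z^m$ becomes a sum of terms over the lattice points of finitely many polyhedra. The absolute values of all these terms, for all $m$ together, have a finite sum.

It remains to see that the fibres are bounded. We have $\Phi(0,0)=0$ and $\partial_v\Phi(0,0)=0$. So each monomial of $\Phi_i/v_i$ is of one of two kinds. Either it involves $z$ and has degree at least $-1$ in $v$, or it has degree at least $1$ in $v$. A product contributing to $z^mv^0$ has at most $|m|$ factors of the first kind, hence at most $|m|$ other factors. Since $h=p_1+\delta v_1$, we are done. □

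## 2.3 A normal form

**Lemma 2.3.1.** *Let $a_n$ have a presentation whose terms are $O(\theta^n)$ with $\theta<1$. Then $a_n$ is a finite sum of sequences*
$$\sum_{\substack{\kappa\in\mathbb N^e\\ n_0+\sum n_i\kappa_i=n}}L(\kappa)\cdot\frac{B(\kappa)!}{\prod_jB_j(\kappa)!}\prod_jp_j^{B_j(\kappa)}\cdot\int_{[0,1]^d}m_0\prod_{i=1}^em_i^{\kappa_i}\,dy\tag{2.1}$$
*with the following properties.*

- *The integers $n_1,\dots,n_e$ are positive and $n_0\ge0$.*
- *The polynomial $L$ and the affine forms $B_j$ have coefficients in $\mathbb N$, and $B=\sum B_j$.*
- *The $p_j$ are positive rational numbers with sum $1$.*
- *Each $m_i$ is a constant times a monomial in the $y_l$ and $1-y_l$. For $i\ge1$ we have $|m_i|<1$ on the cube.*

*If the presentation is positive, so are the constants in the $m_i$.*

*Proof.* The lattice points of a rational polyhedron form a finite disjoint union of sets $\lambda_0+\mathbb Nv_1+\dots+\mathbb Nv_e$ with linearly independent $v_i$; see [ES69]. So we may consider a single term $T(\kappa)$ summed over $\mathbb N^e$, with $n=n_0+\sum n_i\kappa_i$. The $n_i$ are positive for $i\ge1$ because the fibres are bounded. The $A_j$ and $B_j$ have non-negative coefficients.

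Denote linear parts by a dot and put $\ell=\sum\dot A_j=\sum\dot B_j$. For a positive probability vector $p$ and $v\in\mathbb R_{\ge0}^e$ put
$$E_p(v)=\sum_iv_i\log|\alpha_i|+\sum_j\dot A_j(v)\log\frac{\dot A_j(v)}{\ell(v)}-\sum_j\dot B_j(v)\log p_j .$$
The infimum $E=\inf_pE_p$ is obtained by substituting $p_j=\dot B_j/\ell$. Both $E_p$ and $E$ are continuous and homogeneous.

For integral $v$, Stirling's formula gives $E(v)=\lim_l\frac1l\log|T(lv)|$. Hence $E(v)\le\dot n(v)\log\theta<0$ for all real $v\neq0$ in the orthant. By compactness, the orthant has a rational subdivision such that on each closed cone some $E_p$ with rational $p$ is negative away from $0$. Decompose the lattice points of the relatively open cones as before. We may then assume that $E_p$ is negative on the standard basis vectors $\mathbf e_i$.

Let $J$ be the number of forms $A_j$ and put $A=\sum A_j$. By adding factors $0!$ we arrange $A+J-1\ge B$. Then $L=(A+J-1)!/B!$ is a polynomial as required. Dirichlet's integral over the standard simplex reads
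$$\prod_jA_j!=(A+J-1)!\int\prod_jY_j^{A_j}\,dY.$$
Parametrize the simplex by the cube through $Y_j=(1-y_1)\cdots(1-y_{j-1})y_j$, with $y_J=1$. This gives (2.1) with
$$m_i=\alpha_i\prod_jp_j^{-\dot B_j(\mathbf e_i)}\prod_jY_j^{\dot A_j(\mathbf e_i)}.$$
The maximum of $|m_i|$ is $\exp E_p(\mathbf e_i)<1$. □

**Corollary 2.3.2.** *Let $a$ be a multisum and let $0<r<1/\rho(a)$ be rational. Then $\sum a_nt^n=\int f$ for a toric integrand $f$ which is holomorphic near $\overline\Delta_r\times\mathbb T^q\times[0,1]^d$.*

*Proof.* We may assume $r=1$. The middle factor in (2.1) is the constant term of $(\sum p_jx_j)^B\prod x_j^{-B_j}$. Multiply by $t^n$ and sum over $\kappa$. We obtain a rational function whose denominator is a product of factors
$$1-t^{n_i}m_i(y)\Big(\sum_jp_jx_j\Big)^{\dot B(\mathbf e_i)}\prod_jx_j^{-\dot B_j(\mathbf e_i)}.$$
These do not vanish on the given compact set. □

## 2.4 Positive presentations

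**Proposition 2.4.1.** *Let $k=\overline{\mathbb Q}$. Let $a$ be a real multisum with $\rho(a_{n+1}-a_n)<1$ and positive limit. Then $a_n$ has a positive presentation for large $n$.*

*Proof.* Write $u\le_+v$ if $v-u$ has a positive presentation, possibly empty. Among functions with positive presentations this relation is compatible with sums, products and summation. Put $c_n=a_n-a_{n-1}$, and present it over sets $\mathbb N^e$ with exponentially small terms.

We first remove the phases. Let $\zeta=e^{2\pi i/o}$ with $o$ large. Each base $\alpha$ can be written as $\zeta^l(\alpha'+\alpha''\zeta)$, where $\alpha',\alpha''\ge0$ are real algebraic and $\alpha'+\alpha''\le|\alpha|/\cos(\pi/o)$. Expand its powers by the binomial theorem. For large $o$ the terms remain exponentially small.

Now split all variables into residue classes modulo $o$, so that each term has constant phase, and take real parts. We obtain $c=c'-c''$, where $c'$ and $c''$ have positive presentations with exponentially small terms.

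Write $c''$ in the form (2.1). The middle factor is $\le_+1$ by the multinomial theorem. Choose rational numbers $\theta_0<1$ and $C$ with $m_i<\theta_0^{n_i}$ for $i\ge1$ and $m_0<C$ on the cube. A polynomial which is strictly positive on the cube has positive coefficients in the Bernstein basis of large degree. So $\theta_0^{n_i}-m_i$ and $C-m_0$ are positive combinations of monomials in the $y_l$ and $1-y_l$. Expand
$$C\,\theta_0^{\,n-n_0}=\big(m_0+(C-m_0)\big)\prod_i\big(m_i+(\theta_0^{n_i}-m_i)\big)^{\kappa_i}$$
multinomially and integrate using Euler's beta integral. All resulting terms are positive, and one of them is the last factor of (2.1).

Enlarging the range of $\kappa$ to $[0,n]^e$, we conclude that $c''_n\le_+U(n)\theta_0^n$ for a polynomial $U$.

Choose $D>\deg U$ and a rational $\theta$ with $\theta_0<\theta<1$. For large $n_1$ and all $n>n_1$ we have
$$U(n)\theta_0^n\le_+\binom nD\theta_0^{n-D}(\theta-\theta_0)^D\le_+\theta^n.$$
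The first relation holds because a polynomial with positive leading coefficient has positive coefficients in powers of $n-n_1$. The second is the binomial theorem. Hence
$$a_n=a_{n_1}+\sum_{n_1<l\le n}c_l\;\ge_+\;a_{n_1}-\sum_{n_1<l\le n}\theta^l\;\ge_+\;a_{n_1}-\frac{\theta^{n_1+1}}{1-\theta}.$$
The constant on the right is positive for large $n_1$. □

# Chapter 3. Functions with Values in Formal Periods

We develop the small amount of function theory which is needed to continue the generating series of a multisum motivically.

## 3.1 The identity principle

**Lemma 3.1.1.** *Let $t_0\in k$, let $r>0$ be rational and put $s(v)=t_0+r\xi(v)$. Let $\varphi$ be a cubical integrand on the disc $|t-t_0|\le r$. Then near $t_0$ we have*
$$\frac{\varphi(s(v),z)\,s'(v)}{s(v)-t}\equiv\varpi(v)\,\varphi(t,z).$$

*Proof.* The form $\frac{\varphi(s,z)-\varphi(t,z)}{s-t}\,ds$ is holomorphic on the disc. Pull it back along $s=t_0+v'r\xi(v)$ and apply (1.1). Since $\xi(0)=\xi(1)$, its restriction to the boundary circle is a Stokes element.

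We may therefore replace $\varphi(s(v),z)$ by $\varphi(t,z)$. Now apply (1.1) to the closed form $\varphi(t,z)\,d\log\big(r\xi(v)-v'(t-t_0)\big)$ in $v$ and $v'$. □

**Proposition 3.1.2.** *Let $\varphi$ be a cubical integrand on a connected open set $\Omega$. Suppose that $[\varphi(\tau,\cdot)]=0$ in $\mathcal P_\tau$ for one $\tau\in\Omega^{\rm tr}$. Then near every point of $\Omega$ we have $\varpi^j\varphi\equiv0$ for some $j$.*

*Proof.* Apply Lemma 1.3.3 over $k$ in the variables $(t,z)$. The lifted cubes form a continuous family of relative cycles in a single family of pairs. So the classes $[\varphi(\tau,\cdot)]$ correspond to one another under transport in $\Omega^{\rm tr}$. Hence they all vanish.

Let $\tau\in\Omega^{\rm tr}$. Evaluation at $t=\tau$ maps cubical integrands on $\{\tau\}$ bijectively to cubical integrands over $k(\tau)$. It is surjective because an étale model over $k(\tau)$ spreads out over $k$, and its section over $\{\tau\}\times[0,1]^d$ extends to a neighbourhood. It is injective because a non-zero algebraic function satisfies an equation whose constant term is a non-zero element of $k[t,z]$, and such an element does not vanish identically at $t=\tau$.

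Theorem 1.3.4 now gives the assertion near $\tau$. The set of points near which the assertion holds is therefore open and has countable complement.

Let $t_0\in\Omega\cap k$. Some small circle $s(v)=t_0+r\xi(v)$ of rational radius lies in this open set. Cut it into arcs, near each of which $\varpi^j\varphi$ is a Stokes element, with a common $j$. Multiplication by a function of $t$ and $v$ commutes with the operators $D_i$ in the other variables. After subdivision in $v$, we see that $\varpi^j$ times the left side of Lemma 3.1.1 is a Stokes element. So $\varpi^{j+1}\varphi\equiv0$ near $t_0$. □

## 3.2 Motivic functions

**Definition 3.2.1.** A *motivic function* on an open set $\Omega\subset\mathbb C$ is a family $u=(u_\tau)_{\tau\in\Omega^{\rm tr}}$ with $u_\tau\in\mathcal P_\tau$, subject to one condition. Near every point of $\Omega$, including the points in $k$, we have $u_\tau=\varpi^{-j}[\varphi(\tau,\cdot)]$ for a single cubical integrand $\varphi$ and a single $j$. We call $(j,\varphi)$ a *chart*.

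**Remark 3.2.2.** Motivic functions form a sheaf of $k[t]$-algebras. Integrating the charts defines a holomorphic function $\mathrm{per}(u)$ on $\Omega$. Proposition 3.1.2 and its proof give three further facts.

(a) On a connected open set, $u$ is determined by any one value $u_\tau$.

(b) For $t_0\in\Omega\cap k$, the value $u(t_0)=\varpi^{-j}[\varphi(t_0,\cdot)]\in\mathcal P(k)$ does not depend on the chart.

(c) The stalk at $\tau\in\mathbb C^{\rm tr}$ is $\mathcal P_\tau$, and transport continues every germ along every path in $\mathbb C^{\rm tr}$.

Let $u$ be a motivic function near the circle $|s|=r$, with $r$ rational. Cut the circle into arcs $s_l(v)=r\xi((l+v)/\nu)$ which lie in charts $(j,\varphi_l)$. Then
$$g=\sum_{l=0}^{\nu-1}\frac{\varphi_l(s_l(v),z)\,s_l'(v)}{s_l(v)-t}\tag{3.1}$$
is a cubical integrand on the whole disc $\Delta_r$. We call the motivic function $\mathrm C_r(u)=\varpi^{-j-1}[g]$ the *Cauchy integral* of $u$. Its period function is the usual Cauchy integral of $\mathrm{per}(u)$.

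**Lemma 3.2.3.** *If $u$ is a motivic function near $\overline\Delta_r$, then $\mathrm C_r(u)=u$ on $\Delta_r$.*

*Proof.* Choose a rational $\varepsilon<r$ such that $\overline\Delta_\varepsilon$ lies in one chart, and fix $\tau\in\mathbb C^{\rm tr}$ close to $0$. Parametrize the annulus between the two circles by $s=(\varepsilon+v'(r-\varepsilon))\xi(v)$. Cut the square into small squares, each of which maps into a chart.

Along each edge, $u(s)\,ds/(s-\tau)$ has an integral in $\mathcal P_\tau$, defined as in (3.1). It is independent of the chart by Proposition 3.1.2 and subdivision. By (1.1) the integrals around each small square add up to zero. Hence $\mathrm C_r(u)_\tau=\mathrm C_\varepsilon(u)_\tau$, which equals $u_\tau$ by Lemma 3.1.1. We conclude by Remark 3.2.2 (a). □

## 3.3 Lifting a generating series

For a toric integrand $f$ with $q$ variables $x_i$ put
$$f^\sharp=f\big(t,\xi(z_1),\dots,\xi(z_q),y\big)\,\varpi(z_1)\cdots\varpi(z_q).$$
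This is a cubical integrand near $t=0$ in the variables $z$ and $y$.

**Proposition 3.3.1.** *The germ $F^{\mathfrak m}=\varpi^{-q}[f^\sharp]$ at $0$ depends only on the series $F=\int f$. The map $F\mapsto F^{\mathfrak m}$ is a homomorphism of $k[t]$-algebras, and $\mathrm{per}(F^{\mathfrak m})=F$.*

*Proof.* Adding unused variables does not change the germ. Suppose that $\int f=0$, and write $f$ as in Theorem 1.4.2. For small $\tau\in\mathbb C^{\rm tr}$ all the series involved converge near $\mathbb T^q\times[0,1]^d$ at $t=\tau$.

The operation $\sharp$ turns both kinds of summands into Stokes elements. For the first kind this uses $\varpi=\xi'/\xi$ and $\xi(0)=\xi(1)$. So $[f^\sharp(\tau,\cdot)]=0$, which proves independence. Multiplicativity follows by multiplying integrands in disjoint variables, and the formula for the period function is Cauchy's formula on $\mathbb T^q$. □

# Chapter 4. Yoga of Quadratures

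We now return from integrals to finite sums. Our rule is a two-point quadrature in the tradition of Hermite, applied on $\nu$ subintervals. Each statement of this chapter holds for all sufficiently large $\nu$, where the bound depends on the finitely many integrands involved.

## 4.1 Stokes' formula as telescoping

Put $w=4z(1-z)$ and
$$\beta_j=\int_0^1w^j\,dz=\int_0^1(1-u^2)^j\,du=\frac{4^j\,j!^2}{(2j+1)!}.$$
This is a term. It satisfies $\frac1{j+1}\le\beta_j\le1$ and $(2j+2)\beta_j=(2j+3)\beta_{j+1}$.

**Definition 4.1.1.** Let $\varphi$ be holomorphic near $[0,1]$. The function
$$\overline\varphi(z)=\frac1{2\nu}\sum_{l=0}^{\nu-1}\Big(\varphi\Big(\frac{l+z}\nu\Big)+\varphi\Big(\frac{l+1-z}\nu\Big)\Big)$$
is invariant under $z\mapsto1-z$, so it can be written as $\Phi(w)=\sum\Phi_jw^j$. We put
$$Q_N(\varphi)=\sum_{j=0}^N\beta_j\Phi_j,\qquad \pi_N=Q_N(\varpi).$$
In several variables we apply $Q_N$ in each variable.

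We have $Q_N(1)=1$, and $Q_N$ is multiplicative on functions of disjoint variables. We call a multisum in $(n,N)$ *negligible* if it is $\preceq C^n2^{-N}$ for some $C$.

**Proposition 4.1.2.** *Let $\varphi=\sum\varphi_nt^n$ be a cubical integrand on $\overline\Delta_r$, with $r$ rational. Then $Q_N(\varphi_n)$ and $Q_N(D_i\varphi_n)$ are multisums in $(n,N)$, and*
$$Q_N(\varphi_n)\preceq r^{-n},\qquad Q_N(D_i\varphi_n)\preceq r^{-n}2^{-N}.$$
*In particular $\pi_N\preceq1$, and $Q_N(\varphi_n)$ is negligible if $\varphi\equiv0$ near $t=0$.*

*Proof.* For large $\nu$, the function $\Phi(t,w_1,\dots,w_d)$ is holomorphic near the polydisc $|t|\le r$, $|w_i|\le2$. It is also algebraic. By Proposition 2.2.1 its coefficients are $\preceq r^{-n}2^{-j_1-\dots-j_d}$. This gives the first bound.

For the second bound, consider a function $h$ of one variable. Put $\tilde h(z)=\sum_lh((l+z)/\nu)$ and write
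$$\tilde h(z)-\tilde h(1-z)=(2z-1)H(w).$$
Then $H_0=h(1)-h(0)$. Differentiating and using $(2z-1)^2=1-w$, we get $\overline{h'}=H-2(1-w)H'$. Therefore
$$Q_N(h')=\sum_{j=0}^N\beta_j\big((2j+1)H_j-(2j+2)H_{j+1}\big)=H_0-(2N+3)\beta_{N+1}H_{N+1}.$$
In other words,
$$Q_N(Dh)=-(2N+3)\beta_{N+1}H_{N+1}.$$

Apply this to $\varphi$ in the variable $z_i$, and apply Definition 4.1.1 in the others. The resulting function of $t,w_1,\dots,w_d$ is again algebraic and holomorphic near the same polydisc. Only its coefficients with $j_i=N+1$ occur, which gives the factor $2^{-N}$. □

## 4.2 Quadrature on arcs

For a toric integrand $f$, define $f^\flat$ like $f^\sharp$, but substitute $\eta$ instead of $\xi$. For $X\in\mathbb C$, let $I_X$ be the linear form on Laurent polynomials which is multiplicative in disjoint variables and satisfies
$$I_X(x_i^\mu)=\frac{4(i^\mu-1)}\mu\quad(\mu\ne0),\qquad I_X(x_i^0)=X,\qquad I_X(y_i^\lambda)=\frac1{\lambda+1}.$$
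Here $i^\mu$ is a power of the imaginary unit. The integral of $f_n^\flat$ over the cube is $I_{2\pi i}(f_n)$.

**Lemma 4.2.1.** *The difference $Q_N(f^\flat_n)-I_{\pi_N}(f_n)$ is negligible. If $\int f=\sum a_nt^n$, then $Q_N(f_n^\sharp)-\pi_N^q\,a_n$ is negligible.*

*Proof.* For $\mu\ne0$ and $\lambda\ge0$ we have
$$\eta^\mu\varpi=I_X(x^\mu)+\frac4\mu D(\eta^\mu),\qquad y^\lambda=I_X(y^\lambda)+\frac{D(y^{\lambda+1})}{\lambda+1}.$$
Apply Proposition 4.1.2 to $1/(1-t\eta^{\pm1})$ and $1/(1-ty)$. It shows that $Q_N$ of the two last summands is $\preceq C^{|\mu|}2^{-N}$ and $\preceq C^\lambda2^{-N}$, respectively. For $\mu=0$ we have $Q_N(\varpi)=I_{\pi_N}(x^0)$ exactly.

Let $\mathbf x$ be a high power of $x_1\cdots x_q$. Then $\mathbf x\,f(t\mathbf x,x,y)$ is an algebraic power series in $t,x,y$, and so it converges. By Proposition 2.2.1, the coefficient of $x^\mu y^\lambda$ in $f_n$ is a multisum. It is supported where $|\mu|+|\lambda|\le C(n+1)$, and it is $\preceq C^n$ there.

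Multiply out the one-variable formulas and sum over $\mu$ and $\lambda$. This proves the first claim. The second is the first applied to $f(t,x_1^4,\dots,x_q^4,y)$. □

## 4.3 Inverting $2\pi i$

Theorem 1.3.4 provides Stokes relations only after multiplication by a power of $\varpi$. We must therefore be able to divide by $\pi_N$.

**Lemma 4.3.1.** *There is a multisum $b_M\preceq1$ such that*
$$1-b_M\pi_N\preceq3^{-M}+C^M2^{-N}.$$

*Proof.* Put $c=(x+x^{-1})/2$ and $u=c+(1-c)y$, and consider the toric integrand
$$f=\frac{c(1-c)}{1-t\,c^2(1-u^2)}.$$
For $x=\eta(z)=e^{i\vartheta}$ and $(z,y)\in[0,1]^2$ we have $0\le c=\cos\vartheta\le u\le1$. Hence $0\le c^2(1-u^2)\le\frac14$. So $f^\flat$ is a cubical integrand on $\overline\Delta_3$, and $Q_N(f_M^\flat)\preceq3^{-M}$.

Since $\varpi\,dz=4i\,d\vartheta$ and $\int_0^{\pi/2}c^{2M+1}d\vartheta=\beta_M$, we find
$$I_{2\pi i}(f_M)=4i\int_0^{\pi/2}c^{2M+1}\int_c^1(1-u^2)^M\,du\,d\vartheta=4i\beta_M^2-2\pi i\,R_M,$$
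where
$$R_M=\frac2\pi\int_0^{\pi/2}c^{2M+2}\int_0^1(1-c^2y^2)^M\,dy\,d\vartheta\le1.$$
Expanding $1-c^2y^2=\sin^2\vartheta+c^2(1-y^2)$ gives
$$R_M=\sum_{l=0}^M\binom Ml\beta_l\,W(M+1+l,M-l),\qquad W(m,m')=\frac{(2m)!\,(2m')!}{4^{m+m'}\,m!\,m'!\,(m+m')!}.$$
All these terms are positive, so $R_M\preceq1$.

The expression $I_X(f_M)$ is affine in $X$ with algebraic coefficients. As $\pi$ is transcendental, it equals $4i\beta_M^2-XR_M$. Lemma 4.2.1 now gives
$$4i\beta_M^2-\pi_NR_M\preceq3^{-M}+C^M2^{-N}.$$
The term $\beta_M^{-2}$ grows polynomially, so $b_M=R_M/(4i\beta_M^2)$ has the required properties. □

# Chapter 5. The Comparison

## 5.1 The termwise rate

**Theorem 5.1.1.** *Let $a$ be a multisum with generating series $F$. Then $1/\rho(a)$ is the supremum of all $r$ such that $F^{\mathfrak m}$ extends to a motivic function on $\Delta_r$.*

*Proof.* If $r<1/\rho(a)$, then $F^{\mathfrak m}$ extends to $\Delta_r$ by Corollary 2.3.2 and Proposition 3.3.1.

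Conversely, suppose that $F^{\mathfrak m}$ extends to a neighbourhood of $\overline\Delta_r$, with $r$ rational. Write $F=\int f$, where $f$ has $q$ toric variables. Apply Lemma 3.2.3 on a slightly larger circle. We obtain a single cubical integrand $g$ on $\overline\Delta_r$ with $[g]=\varpi^jF^{\mathfrak m}$ for some $j$.

We may increase $j$ by multiplying $g$ by powers of $\varpi$. By Proposition 3.1.2 at the point $0$, we can thus arrange $j\ge q$ and
$$\varpi^{j-q}f^\sharp\equiv g\qquad\text{near }t=0.$$

Take the coefficient of $t^n$ and apply $Q_N$. By Proposition 4.1.2 and Lemma 4.2.1, the difference $\pi_N^ja_n-Q_N(g_n)$ is negligible, and $Q_N(g_n)\preceq r^{-n}$. So
$$\pi_N^j\,a_n\preceq r^{-n}+C^n2^{-N}.$$
For all $M$ and $N$ we have the exact identity
$$a_n=b_M^j\cdot\pi_N^ja_n+(1-b_M\pi_N)\sum_{l=0}^{j-1}(b_M\pi_N)^l\,a_n .$$
By Lemma 4.3.1, the right side is a multisum in $(n,M,N)$ which is
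$$\preceq r^{-n}+C^n3^{-M}+C^{n+M}2^{-N}.$$
Substitute $M=C_1n$ and $N=C_2n$, choosing first the integer $C_1$ and then the integer $C_2$ large. We get $a_n\preceq r^{-n}$. □

## 5.2 The algebra of formal periods

Let $\mathcal C$ be the set of multisums $a$ over $k$ whose differences $c_n=a_n-a_{n-1}$, with $a_{-1}=0$, satisfy $\rho(c)<1$. Let $\mathcal N$ be the set of multisums with $\rho(a)<1$. Every $a\in\mathcal C$ satisfies $a\preceq1$. Hence $\mathcal C$ is an algebra under the termwise product, and $\mathcal N$ is an ideal in it.

For $a\in\mathcal C$ put $F=\sum c_nt^n$. By Theorem 5.1.1, $F^{\mathfrak m}$ extends to a neighbourhood of $\overline\Delta_1$. We define
$$S(a)=F^{\mathfrak m}(1)\in\mathcal P(k).$$

**Theorem 5.2.1.** *The map $S$ induces an isomorphism of $k$-algebras $\mathcal C/\mathcal N\cong\mathcal P(k)$, and $\mathrm{per}(S(a))=\lim a_n$.*

*Proof.* The map is linear, and $\mathrm{per}(S(a))=F(1)=\lim a_n$.

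*The kernel.* The generating series of $a$ is $F/(1-t)$. By Theorem 5.1.1, $a$ lies in $\mathcal N$ if and only if $F^{\mathfrak m}/(1-t)$ extends across $t=1$. If it does, then $F^{\mathfrak m}(1)=0$.

Conversely, let $(j,\varphi)$ be a chart of $F^{\mathfrak m}$ at $1$ and suppose that $[\varphi(1,\cdot)]=0$. Then this class also vanishes in every $\mathcal P_\tau$. So $(\varphi(t,z)-\varphi(1,z))/(1-t)$ gives a chart of $F^{\mathfrak m}/(1-t)$ at $1$.

*Products.* Let $a'\in\mathcal C$ have differences $c'$ and associated series $F'$. The $n$-th partial sum of the coefficients of $FF'$ differs from $a_na_n'$ by
$$\sum_{l,l'\le n<l+l'}c_lc'_{l'}.$$
This sequence lies in $\mathcal N$. Hence $S$ is multiplicative by Proposition 3.3.1.

*Surjectivity.* By Theorem 1.3.4 it suffices to reach all classes $[\varphi]$ and $\varpi^{-1}$. After subdivision, $\varphi$ is holomorphic near the closed unit polydisc. Then $\varphi(ty)$ is a toric integrand without toric variables. The coefficients of $F=\int\varphi(ty)$ have termwise rate less than $1$ by Proposition 2.2.1, and $F^{\mathfrak m}(1)=[\varphi]$.

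Next write $\overline\varpi=\Phi(w)$ as in Definition 4.1.1. The differences of the sequence $\pi_n$ are $\beta_n\Phi_n\preceq2^{-n}$. Their generating series is the integral of $\Phi(4ty(1-y))$. So $(\pi_n)$ lies in $\mathcal C$, and its image is $[\overline\varpi]=\varpi$ by Remark 1.3.2.

Put $p_n=\pi_{C_2n}$ for a large integer $C_2$. Then $p_n-\pi_n$ lies in $\mathcal N$, and so does $1-b_np_n$ by Lemma 4.3.1. The identity
$$b_{n+1}-b_n=b_{n+1}(1-b_np_n)-b_n(1-b_{n+1}p_{n+1})+b_nb_{n+1}(p_n-p_{n+1})$$
shows that $b\in\mathcal C$. Therefore $S(b)=\varpi^{-1}$. □

## 5.3 The period conjecture

In this section $k=\overline{\mathbb Q}$.

**Lemma 5.3.1.** *Assume the period conjecture. Then a motivic function $u$ with $\mathrm{per}(u)=0$ is zero.*

*Proof.* We may work on a disc. Choose a point $\tau$ in it which is transcendental over the countable field generated by all periods. By assumption, the map from $R=\mathcal P(k)\otimes_kk(\tau)$ to $\mathbb C$ is injective.

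By Theorem 1.2.3 the map of torsors $\operatorname{Spec}\mathcal P_\tau\to\operatorname{Spec}R$ is flat. Hence $\mathcal P_\tau$ embeds into $\mathcal P_\tau\otimes_R\mathbb C$. This is the coordinate ring of the orbit of the period point under the kernel of $G(k(\tau))\to G(k)$. It is reduced, because we are in characteristic zero.

Write $u_\tau=\varpi^{-j}(X,Y,\omega,\gamma)$ using a chart. On the orbit, $u_\tau$ is the function $g\mapsto(2\pi i)^{-j}\int_{g\gamma}\omega$. For $g$ in the monodromy group this is a value of an analytic continuation of $\mathrm{per}(u)$, so it vanishes. By Theorem 1.2.3 it vanishes on the whole orbit. Thus $u_\tau=0$, and $u=0$ by Remark 3.2.2 (a). □

**Theorem 5.3.2.** *The following are equivalent.*

*(a) The map $\mathrm{per}\colon\mathcal P(\overline{\mathbb Q})\to\mathbb C$ is injective.*

*(b) Every multisum satisfies $\rho(a)=\sigma(a)$.*

*(c) Every real multisum which converges exponentially fast to a positive limit has a positive presentation for large $n$.*

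*Proof.* (a) ⇒ (b). Let $F$ be the generating series of $a$. It is holomorphic on $\Delta_R$, where $R=1/\sigma(a)$. By Remark 3.2.2 (c), we can continue $F^{\mathfrak m}$ inside $\Delta_R$ to a germ at each point of $\Delta_R^{\rm tr}$. All these germs have period function $F$. By Lemma 5.3.1 they glue to a motivic function $u$ on an open subset of $\Delta_R$ with countable complement.

This subset contains circles $|s|=r$ with rational $r$ tending to $R$. The Cauchy integral $\mathrm C_r(u)$ is a motivic function on all of $\Delta_r$ with period function $F$. By Lemma 5.3.1 it extends $F^{\mathfrak m}$. Theorem 5.1.1 gives $\rho(a)\le1/r$, and hence $\rho(a)\le\sigma(a)$.

(b) ⇒ (a). A formal period with period $0$ has the form $S(a)$, where $a\in\mathcal C$ tends to $0$. The convergence is exponential, so $\rho(a)=\sigma(a)<1$. Hence $S(a)=0$ by Theorem 5.2.1.

(b) ⇒ (c). The differences of such a sequence have growth rate less than $1$. By (b) their termwise rate is less than $1$, and Proposition 2.4.1 applies.

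(c) ⇒ (b). The real and imaginary parts of a multisum are multisums, so let $a$ be real. Let $c>\sigma(a)$ be rational. By (c), the sequence $1+a_nc^{-n}$ has a positive presentation for large $n$. Its terms are bounded by their sum, so $1+a_nc^{-n}\preceq1$. It follows that $\rho(a)\le c$. □

## 5.4 Consequences

The following statements are unconditional.

**Corollary 5.4.1.** *The termwise rate of a multisum over $\overline{\mathbb Q}$ is an algebraic number.*

*Proof.* Suppose that $\rho(a)$ is transcendental and put $R=1/\rho(a)$. Then $F^{\mathfrak m}$ extends to $\Delta_R$, and every point $s$ with $|s|=R$ is transcendental. Continue $F^{\mathfrak m}$ to $s$ along a segment in $\overline\Delta_R$ which contains no algebraic point.

This gives a motivic function on a small disc around each $s$. By Remark 3.2.2 (a), these functions agree with $F^{\mathfrak m}$ and with each other on overlaps. So $F^{\mathfrak m}$ extends to a larger disc, contradicting Theorem 5.1.1. □

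**Corollary 5.4.2.** *Nori's motivic Galois group $G(\overline{\mathbb Q})$ is connected if and only if $\mathcal N$ is a prime ideal of $\mathcal C$.*

*Proof.* The group is connected if and only if its torsor over $\overline{\mathbb Q}$ is integral. Now apply Theorem 5.2.1. □

Finally, statement (b) of Theorem 5.3.2 fails once transcendental constants are allowed. Any proof of it must therefore use arithmetic.

**Corollary 5.4.3.** *The sequence $a_n=\log2-\sum_{l=1}^n\frac1{l\,2^l}$ has growth rate $\frac12$. It has no presentation with exponentially small terms, even with arbitrary complex constants.*

*Proof.* Such a presentation would be defined over a countable algebraically closed field $k$ containing $\log2$. We would then have $S(a)=0$ in $\mathcal P(k)$. Since $\sum_{l\ge1}t^l/(l2^l)$ is the integral of $t/(2-ty)$, the formal period
$$\big(\mathbb G_m,\{1,2\},dx/x,[1,2]\big)$$
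would equal the constant $\log2\in k$.

But the corresponding mixed Hodge structure does not split, because $\log2\notin2\pi i\,\mathbb Q$. Its Mumford–Tate group, and hence its motivic Galois group, contains an element which adds a loop around $0$ to the path $[1,2]$. This element changes the period by $2\pi i$, so the formal period is not constant. □

# References

[AM65] M. Artin and B. Mazur. "On periodic points". *Ann. of Math.* 81 (1965).

[And17] Y. André. "Groupes de Galois motiviques et périodes". Séminaire Bourbaki, exposé 1104. *Astérisque* 390 (2017).

[Ayo14a] J. Ayoub. "L'algèbre de Hopf et le groupe de Galois motiviques d'un corps de caractéristique nulle, I". *J. Reine Angew. Math.* 693 (2014), pp. 1–149.

[Ayo14b] J. Ayoub. "L'algèbre de Hopf et le groupe de Galois motiviques d'un corps de caractéristique nulle, II". *J. Reine Angew. Math.* 693 (2014), pp. 151–226.

[Ayo14c] J. Ayoub. "Periods and the conjectures of Grothendieck and Kontsevich–Zagier". *Eur. Math. Soc. Newsl.* 91 (2014).

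[Ayo15] J. Ayoub. "Une version relative de la conjecture des périodes de Kontsevich–Zagier". *Ann. of Math.* 181 (2015), pp. 905–992.

[Ayo19] J. Ayoub. "La version relative de la conjecture des périodes de Kontsevich–Zagier revisitée". *Tohoku Math. J.* 71 (2019), pp. 465–485.

[Beu06] F. Beukers. "A refined version of the Siegel–Shidlovskii theorem". *Ann. of Math.* 163 (2006).

[BLS17] A. Bostan, P. Lairez and B. Salvy. "Multiple binomial sums". *J. Symbolic Comput.* 80 (2017).

[BT22] B. Bakker and J. Tsimerman. *Functional transcendence of periods and the geometric André–Grothendieck period conjecture.* arXiv:2208.05182.

[CG17] U. Choudhury and M. Gallauer Alves de Souza. "An isomorphism of motivic Galois groups". *Adv. Math.* 313 (2017).

[DL87] J. Denef and L. Lipshitz. "Algebraic power series and diagonals". *J. Number Theory* 26 (1987).

[ES69] S. Eilenberg and M. P. Schützenberger. "Rational sets in commutative monoids". *J. Algebra* 13 (1969).

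[FR14] S. Fischler and T. Rivoal. "On the values of $G$-functions". *Comment. Math. Helv.* 89 (2014).

[Gar09] S. Garoufalidis. "$G$-functions and multisum versus holonomic sequences". *Adv. Math.* 220 (2009).

[Goe26] D. Goel. *Grothendieck's (1966) period conjecture holds for mixed Tate motives over every number field.* Preprint, 2026, as cited in arXiv:2612.21001.

[Goo60] I. J. Good. "Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes". *Proc. Cambridge Philos. Soc.* 56 (1960).

[GP14] S. Garrabrant and I. Pak. *Counting with irrational tiles.* arXiv:1407.8222.

[Har16] D. Harrer. *Comparison of the Categories of Motives defined by Voevodsky and Nori.* PhD thesis, Universität Freiburg, 2016.

[HM17] A. Huber and S. Müller-Stach. *Periods and Nori Motives.* Springer, 2017.

[HW22] A. Huber and G. Wüstholz. *Transcendence and Linear Relations of 1-Periods.* Cambridge University Press, 2022.

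[KZ01] M. Kontsevich and D. Zagier. "Periods". In: *Mathematics Unlimited: 2001 and Beyond.* Springer, 2001, pp. 771–808.

[Soi76] M. Soittola. "Positive rational sequences". *Theoret. Comput. Sci.* 2 (1976).

[WZ92] H. Wilf and D. Zeilberger. "An algorithmic proof theory for hypergeometric (ordinary and $q$) multisum/integral identities". *Invent. Math.* 108 (1992), pp. 575–633.
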